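\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,indentfirst}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{{\bf Proof: }}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Last}{\mathit{Last}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\gr}{\mathrm{gr}}

\title{No dichotomy for orientation completions,\\ even among local tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a class of oriented graphs defined by finitely many forbidden induced
subdigraphs. Its orientation completion problem is to decide whether a partial
orientation of a graph extends to a member of the class. The problem is
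polynomial time solvable for local tournaments, and it is known to be in P or
NP-complete when all forbidden subdigraphs are tournaments.

We determine the complexities that these problems can have, up to polynomial
time Turing equivalence, and show that all of them occur for classes of local
tournaments. One such problem is equivalent to integer factoring. If
P $\neq$ NP, then one is NP-intermediate. The same holds for classes with
2-connected forbidden subdigraphs, whereas for 3-connected ones we prove a
dichotomy with an explicit criterion.

The construction also gives an NP-intermediate graph sandwich problem with
finitely many forbidden induced subgraphs, and a finitely bounded structure with
an NP-intermediate constraint satisfaction problem. These results settle a
conjecture and several questions of Bodirsky and Guzm\'an-Pro.
\end{abstract}

\section{Introduction}

Many graph classes are described by the orientations that their members admit.
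For instance, Skrien \cite{skrien} showed that the connected proper circular-arc
graphs are the connected graphs orientable as local tournaments. Bang-Jensen,
Huang and Zhu \cite{bhz} began the general study of such questions for inputs in
which some directions are prescribed. The basic goal of this study is to
classify the resulting problems by their complexity.

Graphs in this paper are finite and simple. A {\em partially oriented graph} $H$
arises from its {\em underlying graph} $U(H)$ by turning some edges into arcs.
Orienting the remaining edges gives an oriented graph, called a {\em completion}
of $H$. Terms such as ``2-connected'' always refer to underlying graphs. For a
class $\mathcal C$ of oriented graphs, the {\em orientation completion problem}
is to decide whether a given $H$ has a completion in $\mathcal C$. Its
restriction to inputs without arcs is the {\em orientation problem}.

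An oriented graph is {\em $\mathcal F$-free} if none of its induced subdigraphs
is isomorphic to a member of $\mathcal F$. When $\mathcal F$ is finite, we call
the class of $\mathcal F$-free oriented graphs {\em finitely defined}; both
problems are then in NP. We use the same term for classes of graphs and of
relational structures. The {\em local tournaments} form a finitely defined class:
they are the oriented graphs in which every induced path on three vertices is a
directed path.

A partially oriented graph {\em contains} those obtained from it by deleting
vertices and turning arcs back into edges. An {\em obstruction} for $\mathcal C$
is a partially oriented graph that has no completion in $\mathcal C$ and is
minimal with this property under containment.

The completion problem is polynomial time solvable for local tournaments and for
acyclic local tournaments, and NP-complete for the class of locally transitive
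local tournaments, which lies between them \cite{bhz}. Hsu and Huang \cite{hh}
listed all obstructions for local tournaments; none has more than two arcs.
Bodirsky and Guzm\'an-Pro \cite{bg1} obtained a general classification: if
$\mathcal F$ consists of tournaments, then each of the two problems is in P or
NP-complete (see also \cite{fp}). It is natural to ask whether this dichotomy
extends to all finitely defined classes.

The usual way to refute a dichotomy is to represent every problem of NP in the
family at hand and to quote Ladner's theorem \cite{ladner}. Feder and Vardi
\cite{fv} did this for several logics, and Kun and Ne\v{s}et\v{r}il \cite{kn} for
vertex orderings with forbidden patterns. There is a barrier to doing it here.
Completion problems belong to the logic {\em extensional ESO}, and Bodirsky and
Guzm\'an-Pro \cite{bg3} proved that, unless E $=$ NE, some problem in NP is
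many-one equivalent to no problem of this logic. They conjectured that the logic
nevertheless contains NP-intermediate problems, and expected the same of
constraint satisfaction problems of finitely bounded structures. In \cite{bg2}
they constructed a coNP-intermediate graph sandwich problem and left open whether
a hereditary class can have an NP-intermediate one.

We answer these questions by finding exactly which complexities occur. All
reductions and equivalences below are polynomial time Turing reductions and
equivalences. A problem is {\em NP-intermediate} if it is in NP, is not in P, and
is not NP-hard even under these reductions. A {\em family of formulas} $\varphi$
is a polynomial time computable map that assigns to each word $x\in\{0,1\}^*$ a
list of variables $z_1,\dots,z_{n(x)}$ and a CNF formula $\varphi_x$ in them.
Each clause must have exactly $k$ literals, not necessarily distinct, where
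$k\ge1$ depends only on $\varphi$. A family gives two problems.
\begin{itemize}
\item $\Sat(\varphi)$: given $x$, is $\varphi_x$ satisfiable?
\item $\Ext(\varphi)$: given $x$ and a set $\Lambda$ of literals, does
$\varphi_x$ have a satisfying assignment that makes all of $\Lambda$ true?
\end{itemize}

\begin{theorem}\label{main}
The orientation completion problem for any finitely defined class is equivalent
to $\Ext(\varphi)$ for some family $\varphi$. Conversely, for every family
$\varphi$ there are
\begin{enumerate}[label=(\alph*)]
\item a finitely defined class of local tournaments whose orientation completion
problem is equivalent to $\Ext(\varphi)$;
\item a class defined by finitely many 2-connected forbidden subdigraphs whose
orientation completion problem is equivalent to $\Ext(\varphi)$ and whose
orientation problem is equivalent to $\Sat(\varphi)$.
\end{enumerate}
If $\mathrm P\neq\mathrm{NP}$, then classes of both kinds can have
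NP-intermediate orientation completion problems.
\end{theorem}

A dichotomy does hold just beyond the classes in (b). Call a graph
{\em separable} if it is disconnected, or can be disconnected by deleting one
vertex or two adjacent vertices. Complete graphs, cycles and 3-connected graphs
are inseparable. Given three orientations of a graph, their {\em majority}
consists of the arcs lying in at least two of them, and their {\em minority}
consists of the arcs lying in an odd number of them. Let $R_G$ denote the set of
$\mathcal F$-free orientations of a graph $G$.

\begin{theorem}\label{dichotomy}
Let $\mathcal F$ be a finite set of inseparable oriented graphs. The orientation
completion problem for the $\mathcal F$-free oriented graphs is in P if
\begin{enumerate}[label=(\roman*)]
\item $R_{U(F)}$ is closed under majority for every $F\in\mathcal F$, or
\item $R_{U(F)}$ is closed under minority for every $F\in\mathcal F$,
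\end{enumerate}
and is NP-complete otherwise. Condition (i) holds if and only if every
obstruction has at most two arcs. There are finitely many obstructions if and
only if each has at most one arc.
\end{theorem}

This extends the completion dichotomy of \cite{bg1} beyond tournaments. The
threshold between 2-connected and 3-connected forbidden subdigraphs parallels the
one between connected and 2-connected patterns found for orderings in \cite{kn}.

The {\em sandwich problem} \cite{gks} for a graph class $\mathcal G$ asks, for
graphs $G_1\subseteq G_2$ on one vertex set, whether some $G\in\mathcal G$
satisfies $G_1\subseteq G\subseteq G_2$. A relational structure $\mathbb B$ is
{\em finitely bounded} if the finite structures that embed in it form a finitely
defined class. The problem $\mathrm{CSP}(\mathbb B)$ asks whether a given finite
structure has a homomorphism to $\mathbb B$.

\begin{theorem}\label{others}
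For every family $\varphi$, the problem $\Ext(\varphi)$ is equivalent to the
sandwich problem for a finitely defined graph class, and to
$\mathrm{CSP}(\mathbb B)$ for a finitely bounded structure $\mathbb B$. If
$\mathrm P\neq\mathrm{NP}$, then problems of both kinds can be NP-intermediate.
\end{theorem}

The difficulty in Theorems \ref{main} and \ref{others} is that forbidden
subdigraphs cannot force any part of an encoding to be present. A damaged
encoding must therefore be easy to complete, whatever the input prescribes on
it. We split a formula into positive clauses and negations, and route every
negation along the whole of a path that spells $x$. If the path is intact, it
determines the formula. If it is broken anywhere, all negations are lost and the
remaining constraints are easy.

\section{Preliminary results}

A class is finitely defined exactly when it is closed under induced substructures
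and its minimal non-members have bounded size. In particular, this holds for the
finite models of finitely many universal sentences in a finite relational
signature. We allow empty graphs and structures. Short clauses are padded by
repeating a literal.

\begin{proposition}\label{converse}
The orientation completion problem for a finitely defined class is equivalent to
$\Ext(\varphi)$ for some family $\varphi$.
\end{proposition}
\pf Let $x$ encode a graph $G$. Take a variable for the direction of each edge.
For each orientation of an induced subgraph of $G$ that is isomorphic to a
forbidden subdigraph, take the clause that excludes it. There are polynomially
many clauses and their length is bounded. If a clause is empty, or if $x$ encodes
no graph, use a contradiction instead. Consistent sets of literals correspond to
partial orientations of $G$.
\qed

\begin{proposition}\label{families}
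\begin{enumerate}[label=(\alph*)]
\item Every language in NP equals $\Sat(\varphi)$ for some family $\varphi$.
\item For some $\varphi$, the problem $\Ext(\varphi)$ is equivalent to integer
factoring.
\item If $\mathrm P\neq\mathrm{NP}$, then $\Ext(\varphi)$ is NP-intermediate for
some $\varphi$.
\end{enumerate}
\end{proposition}
\pf Part (a) is the Cook--Levin theorem \cite{cook}.

For (b), let $x$ encode a positive integer. Primality is in P \cite{aks}, so we
can build in polynomial time a circuit that accepts a single word, namely the
sorted list of prime factors in a fixed format. The usual translation, with one
variable for each input and each gate, gives a 3-CNF formula $\varphi_x$ with
exactly one satisfying assignment. An oracle for factoring lets us compute this
assignment, and an oracle for $\Ext(\varphi)$ reveals it bit by bit.

For (c) we use Ladner's diagonalization \cite{ladner}. Let $\psi_x$ be the 3-CNF
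formula encoded by $x$, or a fixed one if $x$ is not a code. We define a function
$g$, and put $\varphi_x=\psi_x$ if $g(|x|)$ is even and
$\varphi_x=\psi_x\wedge z_1\wedge\neg z_1$ otherwise. Let $M_0,M_1,\dots$
enumerate the oracle machines with polynomial clocks. Requirement $2i$ is that
$M_i$ with empty oracle does not decide $\Ext(\varphi)$. Requirement $2i+1$ is
that $M_i$ with oracle $\Ext(\varphi)$ does not decide SAT. {\em Search $j$} tries
all inputs in turn until it finds one that witnesses requirement $j$. It solves
all instances of SAT and $\Ext(\varphi)$ by brute force, looking up $g(|x|)$ when
it needs $\varphi_x$. Within $n-1$ steps it can look up only
$g(0),\dots,g(n-1)$.

Put $g(0)=0$. If $g(n-1)=j$, put $g(n)=j+1$ when search $j$ succeeds within $n-1$
steps, and $g(n)=j$ otherwise. The values $g(0),\dots,g(n)$ are computable in
time polynomial in $n$, so $\varphi$ is a family. Suppose that $g$ is eventually
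equal to $j$. Then $\Ext(\varphi)$ is NP-complete if $j$ is even, and is in P if
$j$ is odd. As P $\neq$ NP, requirement $j$ has a witness in either case. So
search $j$ eventually succeeds, a contradiction. Hence $g$ is unbounded and every
requirement is met.
\qed

\medskip

We also need Schaefer's theorem in its algebraic form; see, for example,
\cite{bg1}. On $\{0,1\}$, the minority operation is $a+b+c$ modulo 2.

\begin{theorem}\label{schaefer}\cite{schaefer}
Let $\Delta$ be a finite set of non-empty Boolean relations. Satisfiability of
systems of constraints from $\Delta$ is in P if one of the following six
operations preserves all relations in $\Delta$: constant $0$, constant $1$,
$\wedge$, $\vee$, majority, minority. Otherwise it is NP-complete.
\qed
\end{theorem}

\section{Encodings of formulas}

Throughout this section and the next, we fix a family $\varphi$ with $k$ literals
in each clause. We write $z^+=z$ and $z^-=\neg z$.

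\subsection{Relational structures}

Choose a deterministic polynomial time Turing machine $M$ as follows. It has one
tape, with squares $1,2,\dots$. Initially the head is on square 1, which holds an
end marker and is followed by $x$ and then by blanks $\square$. On a separate
track, initially empty, $M$ can place and erase {\em marks} $(j,\varepsilon)$,
where $1\le j\le k$ and $\varepsilon\in\{+,-\}$. At any time the tape carries at
most one mark of each index $j$. The machine computes $\varphi_x$ and then treats
its clauses in turn. For the clause
$z_{p_1}^{\varepsilon_1}\vee\dots\vee z_{p_k}^{\varepsilon_k}$, it places
$(j,\varepsilon_j)$ on square $p_j$ for every $j$, enters a special {\em display
state} for one step, and erases the marks. It enters the display state at no
other time. Finally it visits square $n(x)$ and halts, after which its
configuration stays the same.

The {\em content} of a square records its symbol, its marks and, if the head is
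there, the state. Let $\Gamma$ be the finite set of contents and let $\gamma_0$
be the initial content of square 1. We regard $0,1,\square$ as contents without
head or marks. A function $\delta:\Gamma^3\to\Gamma$ gives the next content of a
square from the present contents of its left neighbour, itself and its right
neighbour, where the missing neighbour of square 1 is read as $\square$.
Configurations are numbered from 1, so up to configuration $N$ the head stays
within the first $N$ squares.

Our structures have the {\em base relations} $\First$, $\Last$, $S_0$, $S_1$,
$S_\square$ and $T_\gamma$ ($\gamma\in\Gamma$), and the {\em value relations}
$X^+$, $X^-$ and $Y$. All are binary; $\First(t)$ and $\Last(t)$ abbreviate
$\First(t,t)$ and $\Last(t,t)$. One should read $T_\gamma(t,p)$ as ``at time $t$,
square $p$ has content $\gamma$''. The axioms below are universally quantified.
Each occurrence of $S$ stands for any one of $S_0,S_1,S_\square$, and $\bot$
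means false. The first five groups are a Horn description of a computation table,
of the kind used in \cite{cook,fv}.

\begin{enumerate}[label=(A\arabic*),leftmargin=3.5em]
\item $S(p,q)\wedge S(p,q')\Rightarrow q=q'$;\quad
$S(p,q)\wedge S(p',q)\Rightarrow p=p'$;\\
$S(p,q)\wedge\First(q)\Rightarrow\bot$;\quad
$S(p,q)\wedge\Last(p)\Rightarrow\bot$;\\
$S_a(p,q)\wedge S_b(p,q)\Rightarrow\bot$ for $a\neq b$;\quad
$S_\square(p,q)\wedge S_a(q,r)\Rightarrow\bot$ for $a\ne\square$.
\item $\First(t)\Rightarrow T_{\gamma_0}(t,t)$;\quad
$\First(t)\wedge T_\gamma(t,p)\wedge S_a(p,q)\Rightarrow T_a(t,q)$.
\item $S(t,t')\wedge[S(p,q)\wedge T_\alpha(t,p)]\wedge T_\beta(t,q)\wedge
[S(q,r)\wedge T_\gamma(t,r)]\Rightarrow T_{\delta(\alpha,\beta,\gamma)}(t',q)$.\\
We also include the version with $\alpha=\square$ and $\First(q)$ in place of the
first bracket, and the version with $\gamma=\square$ and $\Last(q)$ in place of
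the second.
\item $T_\beta(t,p)\wedge T_\gamma(t,p)\Rightarrow\bot$ for $\beta\ne\gamma$;\\
$T_\beta(t,p)\wedge T_\gamma(t,q)\Rightarrow p=q$ if $\beta$ and $\gamma$ both
contain the head, or carry marks of the same index.
\item $\Last(t)\wedge T_\gamma(t,p)\Rightarrow\bot$ if $\gamma$ contains the head
in a non-halting state.
\end{enumerate}

\noindent The other axioms govern the value relations.

\begin{enumerate}[label=(B\arabic*),leftmargin=3.5em]
\item $S(t,t')\Rightarrow(Z(t,p)\Leftrightarrow Z(t',p))$ for
$Z\in\{X^+,X^-,Y\}$.
\item $\First(t)\Rightarrow(X^+(t,p)\Leftrightarrow\neg Y(t,p))$;\quad
$\Last(t)\Rightarrow(Y(t,p)\Leftrightarrow X^-(t,p))$.
\item $T_\beta(t,q)\wedge\bigwedge_{j=1}^kT_{\gamma_j}(t,p_j)\Rightarrow
\bigvee_{j=1}^kX^{\varepsilon_j}(t,p_j)$, whenever $\beta$ contains the head in
the display state and each $\gamma_j$ carries the mark $(j,\varepsilon_j)$.
\end{enumerate}

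Let $\mathcal K$ be the class of finite models of all these axioms. A {\em frame}
is a finite set with base relations satisfying (A1)--(A5). A {\em valuation} of a
frame is a choice of value relations satisfying (B1)--(B3). A {\em fact} is a
statement $R(u,v)$ or $\neg R(u,v)$ about particular elements.

Given $x$, take the least $N>|x|$ such that configuration $N$ of $M$ on input $x$
is halting. Define $A_x$ on $\{1,\dots,N\}$ as follows. Only $1$ is in $\First$
and only $N$ is in $\Last$. We have $S_a(p,p+1)$ when square $p+1$ initially
holds $a$, and $T_\gamma(t,p)$ when square $p$ has content $\gamma$ in
configuration $t$. Square $N+1$ stays blank and unvisited, so the boundary
version of (A3) holds. The other axioms are immediate. Thus $A_x$ is a frame, and
it can be built in polynomial time.

\begin{lemma}\label{key}
\begin{enumerate}[label=(\alph*)]
\item In every valuation of $A_x$ we have $X^-(1,p)\Leftrightarrow\neg X^+(1,p)$.
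The assignments $z_p=X^+(1,p)$, $1\le p\le n(x)$, given by the valuations of
$A_x$ are exactly the satisfying assignments of $\varphi_x$.
\item Given a frame $A$ and a set $\Lambda$ of facts about value relations, one
can decide in polynomial time, with oracle $\Ext(\varphi)$, whether some
valuation of $A$ satisfies $\Lambda$. If $\Lambda$ is empty, then the oracle
$\Sat(\varphi)$ suffices.
\end{enumerate}
\end{lemma}
\pf A {\em strand} of a frame $A$ is a weak component of the digraph
$S_0\cup S_1\cup S_\square$. By (A1), each strand is a directed path or cycle.
Axioms (B1)--(B3) and the facts in $\Lambda$ form a system of Boolean constraints
on the unknowns $Z(t,p)$. In any one constraint, all first arguments $t$ lie in
the same strand. Hence the system splits into independent systems, one for each
strand. Fix a strand $Q$. By (B1), the unknowns $Z(t,p)$ with $t\in Q$ can be
replaced by a single unknown $Z(p)$. Here $p$ ranges over all elements of $A$.

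Suppose first that $Q$ has no element in $\First$. Then its system consists of
equalities, clauses without negations, and prescribed values. If $Q$ has no
element in $\Last$, the same is true after each $Y(p)$ is replaced by its
negation. To solve such a system, make an unknown false if it is joined by a
chain of equalities to one prescribed to be false, and true otherwise. Every
solution lies below this assignment, so the system is solvable exactly when this
assignment is a solution. It is always solvable if nothing is prescribed.

Now suppose that $Q$ meets both $\First$ and $\Last$. By (A1), $Q$ is a path,
whose elements we name $1,\dots,N$ in order. Of these, only $1$ is in $\First$
and only $N$ is in $\Last$. The labels along the path spell a word
$x\in\{0,1\}^*$ followed by blanks. By (A2), (A3) and induction on $t$, for all
$t,p\in Q$ we have $T_\gamma(t,p)$ for the true content $\gamma$ of square $p$ in
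configuration $t$ of $M$ on $x$. By (A4), we have it for no other $\gamma$. By
(A5), configuration $N$ is halting. Thus $N\ge n(x)$, and every clause of
$\varphi_x$ is displayed at some time in $Q$.

Consider an instance of (B3) with $t\in Q$ and true premise. By (A4), $q$ is the
true position of the head and $\beta$ is the true content there. So $M$ displays
a clause at time $t$, and its $k$ marks lie on squares in $Q$. By (A4) again, the
$p_j$ are these squares and the $\gamma_j$ are their true contents. In
particular, no element outside $Q$ occurs. Moreover, (B2) says precisely that
$X^-(p)=Y(p)=\neg X^+(p)$ for every $p$. After eliminating $X^-$ and $Y$, the
axioms for $Q$ are therefore the clauses of $\varphi_x$, with $z_p=X^+(p)$. All
other unknowns $X^+(p)$ are unconstrained. Taking $A=A_x$ proves (a).

For (b), the facts of $\Lambda$ belonging to $Q$ become literals. We check that
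they are consistent, and pass those on $z_1,\dots,z_{n(x)}$, together with $x$,
to the oracle. If $\Lambda$ is empty, this is a query to $\Sat(\varphi)$.
\qed

\medskip

Next we allow the base relations to be incomplete too. A {\em partial structure}
is a finite set $V$ together with a set of facts about its elements. A
{\em realization} is a map from $V$ to a member of $\mathcal K$ under which all
these facts are true. An injective realization exists exactly when the facts hold
in some member of $\mathcal K$ with ground set $V$.

\begin{lemma}\label{realize}
The problem of deciding whether a partial structure has a realization is
equivalent to $\Ext(\varphi)$, and so is the corresponding problem for injective
realizations. This remains true if only positive facts are allowed.
\end{lemma}
\pf In (B1)--(B3), the premises are conjunctions of base atoms, and the
conclusions involve only value relations. So if a map $h$ from a frame $A$ to a
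member of $\mathcal K$ preserves the base relations, then defining $Z(t,p)$ to be
$Z(h(t),h(p))$ gives a valuation of $A$. We call it the {\em pullback}.

Given an instance $(x,\Lambda)$ of $\Ext(\varphi)$, take all positive facts of
$A_x$, and add $X^\varepsilon(1,p)$ for each $z_p^\varepsilon\in\Lambda$. By
Lemma \ref{key}(a), a yes-instance gives an injective realization. Conversely,
the pullback of any realization shows that $(x,\Lambda)$ is a yes-instance.

For the other direction, take any partial structure, and consider the base
relations formed by its positive facts. While an instance of (A1)--(A5) fails,
enforce its conclusion: add the missing fact, identify the two elements, or
reject if the conclusion is $\bot$. In the injective problem, reject also when an
identification is required. Every realization obeys these conclusions, so no step
changes the answer. There are fewer than $|V|$ identifications, with $O(|V|^2)$
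additions between consecutive ones. Unless we reject, we end with a frame $A$.
Reject if $A$ contradicts a negative base fact. Otherwise let $\Lambda$ be the
set of value facts, after the identifications. A valuation of $A$ satisfying
$\Lambda$ yields a realization, which is injective if nothing was identified.
Conversely, any realization pulls back to such a valuation. Lemma \ref{key}(b)
finishes the reduction.
\qed

\begin{theorem}\label{csp}
There is a finitely bounded structure $\mathbb B$ such that
$\mathrm{CSP}(\mathbb B)$ is equivalent to $\Ext(\varphi)$.
\end{theorem}
\pf Take the disjoint union of two members of $\mathcal K$, and put every ordered
pair with one element in each part into $X^+$ and into no other relation. These
pairs satisfy (B1) and (B2). In every other axiom the atoms of the premise
connect all the variables, so a true premise lies within one part. The result is
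therefore in $\mathcal K$. Combine in this way one copy of every member of
$\mathcal K$ into a countable structure $\mathbb B$. The finite structures that
embed in $\mathbb B$ are exactly the members of $\mathcal K$. So $\mathbb B$ is
finitely bounded, and $\mathrm{CSP}(\mathbb B)$ is the realization problem for
positive facts. Apply Lemma~\ref{realize}.
\qed

\subsection{Graphs}

List the base and value relations as $R_1,\dots,R_\rho$. Let $J$ be the graph on
$\{0,1,\dots,10\rho+5\}$ in which two positive integers are adjacent when they
differ by 1 or 2, and $0$ is adjacent to $2$ and $4$. Put $\kappa=|V(J)|$. The
graph $J$ is 2-connected, and each of its edges lies in a triangle. It has no
non-trivial automorphism. Indeed, an automorphism fixes $4$, the only vertex of
degree five, and then successively fixes $0,2,1,3,5,6,\dots$. The vertices
$a_s=10s$ and $b_s=10s+5$, for $1\le s\le\rho$, are at pairwise distance at least
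three.

A {\em cell} of a graph $G$ is an injective homomorphism $u:J\to G$; its image
need not be induced. The images of edges of $J$ are {\em cell edges}. For cells
$u,v$, possibly equal, the pair $\{u(a_s),v(b_s)\}$ is the {\em slot} of
$R_s(u,v)$. If distinct cells have disjoint images, then distinct triples
$(s,u,v)$ have distinct slots. We call $G$ {\em tidy} if
\begin{enumerate}[label=(C\arabic*),leftmargin=3.5em]
\item distinct cells have disjoint images;
\item every edge with both ends in cells is a cell edge or a slot;
\item no edge that is a slot lies in a triangle.
\end{enumerate}
Every subgraph of a tidy graph, induced or not, is tidy. This is because its
cells are cells of the larger graph, and by (C1) a vertex determines its cell. A
slot is {\em free} if its ends are non-adjacent and have no common neighbour. The
disjoint union $nJ$ of $n$ copies of $J$ is tidy, has exactly $n$ cells, and has
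all slots free.

\begin{lemma}\label{slots}
Adding any set of free slots as edges to a tidy graph $G$ gives a tidy graph $G'$
with the same cells.
\end{lemma}
\pf Cells and slots in this proof are those of $G$. Suppose that a slot $yy'$,
with $y=u(a_s)$ and $y'=v(b_s)$, lies in a triangle $yy'w$ of $G'$. If $w$ is in
no cell, then $wy$ and $wy'$ are edges of $G$. So $yy'$ is not free, and by (C3)
it is not an edge of $G$, a contradiction. Hence $w$ is in a cell, and each of
$wy,wy'$ is a cell edge or a slot. They are not both cell edges, since $a_s$ and
$b_s$ have no common neighbour in $J$. By symmetry, let $wy$ be a slot. Then $w$
is an image of $b_s$. But then $wy'$ joins two images of $b_s$, and is neither a
cell edge nor a slot.

So no slot lies in a triangle of $G'$. Every edge of $J$ lies in a triangle, so
no cell of $G'$ uses a new edge. The cells are thus unchanged, and (C1)--(C3)
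follow.
\qed

\begin{theorem}\label{sandwich}
There is a finitely defined graph class $\mathcal G$ whose sandwich problem is
equivalent to $\Ext(\varphi)$. Moreover, $\Ext(\varphi)$ reduces to instances
$(G_1,G_2)$ that come with a proper $\kappa$-colouring of $G_2$.
\end{theorem}
\pf For a tidy graph $G$, let $\str(G)$ be the structure on its cells in which
$R_s(u,v)$ holds when its slot is an edge. Let $\mathcal G$ consist of the tidy
graphs $G$ with $\str(G)\in\mathcal K$. Passing to an induced subgraph replaces
$\str(G)$ by an induced substructure, so $\mathcal G$ is closed under induced
subgraphs. A failure of tidiness is witnessed by at most two cells and one more
vertex, and a failure of an axiom by a bounded number of cells. Hence
$\mathcal G$ is finitely defined.

Take a partial structure on $n$ elements with only positive facts. Let $G_1$ be
$nJ$ together with the slots of these facts, and let $G_2$ be $nJ$ together with
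all slots. By Lemma \ref{slots}, every graph $G$ between them is tidy, and
$\str(G)$ ranges over all structures on the $n$ elements that satisfy the facts.
So $(G_1,G_2)$ is a yes-instance exactly when there is an injective realization.
Giving $u(i)$ the colour $i+1$ properly colours $G_2$.

Conversely, take any instance $(G_1,G_2)$. The cells of $G_1$ can be listed in
polynomial time. If $G_1$ is not tidy, then no supergraph is, and we reject.
Otherwise define a partial structure on the cells of $G_1$. A slot that is an
edge of $G_1$ gives a positive fact. Any other slot gives a negative fact, unless
it is both free in $G_1$ and an edge of $G_2$. If $G\in\mathcal G$ lies between
$G_1$ and $G_2$, then by (C3) the restriction of $\str(G)$ to the cells of $G_1$
satisfies these facts. In the other direction, an injective realization tells us
which free slots to add to $G_1$, and by Lemma \ref{slots} the resulting subgraph
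of $G_2$ is in $\mathcal G$. Now apply Lemma \ref{realize}.
\qed

\section{Classes with separable forbidden subdigraphs}

\subsection{Local tournaments}

A {\em co-component} of a partially oriented graph $H$ is the vertex set of a
component of $\overline{U(H)}$. Huang \cite{huang} showed that, in a local
tournament, the direction of one edge between two co-components determines the
directions of all of them. We use this to store one bit for each pair of
co-components, and we verify directly the special case that we need.

\begin{theorem}\label{local}
There is a finitely defined class $\mathcal L$ of local tournaments whose
orientation completion problem is equivalent to $\Ext(\varphi)$.
\end{theorem}
\pf For $1\le i\le\kappa$, a {\em unit of colour $i$} is a co-component made of
two cliques $K,K'$ with no edge between them, where $|K|=i$ and
$|K'|=2\kappa+1-i$. Note that $|K|<|K'|$. Let $(K,K')$ and $(L,L')$ be distinct
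units of a local tournament $D$. One vertex from each of the four cliques gives
an induced 4-cycle, which must be directed. Exchanging one of its vertices for
another from the same clique keeps two arcs, and hence keeps the direction. So
the edges between the two units are oriented in one of two ways:
\begin{equation}\label{two}
K\to L\to K'\to L'\to K\qquad\text{or}\qquad K\to L'\to K'\to L\to K.
\end{equation}
Define a graph $\gr(D)$ on the units. Units of equal colour are non-adjacent.
When $|K|<|L|$, the two units are adjacent if and only if $K\to L$.

Let $\mathcal G$ be as in Theorem \ref{sandwich}. Let $\mathcal L$ consist of the
local tournaments $D$ such that every co-component has at most $2\kappa+1$
vertices and $\gr(D)\in\mathcal G$. If $D'$ is an induced subdigraph of
$D\in\mathcal L$, then each co-component of $D'$ lies in one of $D$. By the size
bound, each unit of $D'$ is a unit of $D$. So $\gr(D')$ is an induced subgraph of
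$\gr(D)$, and $D'\in\mathcal L$. Non-membership in $\mathcal L$ is witnessed by
three vertices, by $2\kappa+2$ vertices with connected complement, or by a
bounded number of units. Thus $\mathcal L$ is finitely defined.

Let $H$ be a partially oriented graph. Reject if it has a co-component with more
than $2\kappa+1$ vertices. A {\em bundle} is the set of all edges of $U(H)$ inside
one co-component, or between two co-components. A completion is a local
tournament exactly when each induced path on three vertices is directed. The ends
of such a path lie in one co-component, so its two edges lie in one bundle. Hence
the bundles can be oriented independently, and each is governed by an instance of
2-SAT. Reject if some bundle has no valid orientation that agrees with $H$.

The valid orientations of a bundle between two units are precisely the two in
\eqref{two}. Among the pairs of units of different colours, let $G_1$ contain
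those for which $H$ permits only adjacency, and let $G_2$ contain those for which
$H$ permits adjacency. As $D$ ranges over the local tournament completions of
$H$, the graph $\gr(D)$ ranges over all graphs between $G_1$ and $G_2$. This
reduces the completion problem for $\mathcal L$ to the sandwich problem for
$\mathcal G$.

Conversely, let $(G_1,G_2)$ be given with a proper $\kappa$-colouring of $G_2$.
Replace each vertex by a unit of its colour, and join distinct units completely.
For each edge of $G_1$, orient the corresponding bundle to express adjacency. For
each non-edge of $G_2$ with ends of different colours, orient it to express
non-adjacency. The edges inside a unit are subject to no condition, so the
preceding reduction turns this partially oriented graph back into $(G_1,G_2)$.
The result now follows from Theorem \ref{sandwich}.
\qed

\subsection{Forbidden subdigraphs without cut-vertices}

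\begin{theorem}\label{biconnected}
There is a class $\mathcal D$, defined by finitely many 2-connected forbidden
subdigraphs, whose orientation completion problem is equivalent to
$\Ext(\varphi)$ and whose orientation problem is equivalent to $\Sat(\varphi)$.
\end{theorem}
\pf Call a graph {\em good} if it satisfies (C1) and every slot of a value
relation is an edge. Induced subgraphs of good graphs are good. An orientation
$D$ of a good graph defines a structure $\str^*(D)$ on the cells. For a base
relation, $R_s(u,v)$ holds when its slot is an edge of $U(D)$. For a value
relation, $R_s(u,v)$ holds when $(u(a_s),v(b_s))$ is an arc. Let $\mu\ge4$ bound
the number of variables in an axiom, and call a graph {\em small} if it has at
most $\mu\kappa$ vertices. We define $\mathcal D$ by forbidding every small
2-connected oriented graph $F$ such that $U(F)$ is not good or
$\str^*(F)\notin\mathcal K$.

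Let $H$ be a partially oriented graph and put $G=U(H)$. We reject unless every
small 2-connected induced subgraph of $G$ is good. Call two cells {\em close} if
their images together induce a 2-connected graph. Recall that the union of two
2-connected graphs is 2-connected if they share at least two vertices, or if they
are disjoint and two disjoint edges are added between them. The slots of the
value relations supply such edges, so
\begin{equation}\label{close}
\text{any two cells lying in a good induced subgraph of $G$ are close.}
\end{equation}
If $u$ and $w$ are both close to $v$, then the three cells induce a small
2-connected graph. This graph is good, so $u$ and $w$ are close. Thus closeness
is an equivalence relation. Let $V_1,\dots,V_\ell$ be the vertex sets covered by
its classes.

Suppose that $V_i$ and $V_j$ share two vertices. Cover these vertices by at most
two cells from each of the two classes. The chosen cells induce a small
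2-connected graph, so $i=j$ by \eqref{close}. Consequently the graphs $G[V_i]$
are edge-disjoint, and the cells of $G[V_i]$ are exactly those of the $i$th
class. Any two of these cells induce a good graph, so $G[V_i]$ is good.

We claim that an orientation $D$ of $G$ is in $\mathcal D$ if and only if
$\str^*(D[V_i])\in\mathcal K$ for all $i$. If an axiom fails in
$\str^*(D[V_i])$, then it fails on at most $\mu$ pairwise close cells, and these
induce a forbidden subdigraph. Conversely, let $F$ be a small 2-connected induced
subdigraph of $D$. Then $U(F)$ is good, so by \eqref{close} all its cells lie in
one class. Hence $\str^*(F)$ is empty or is an induced substructure of some
$\str^*(D[V_i])$. The claim follows.

The graph $G[V_i]$ determines the base relations of $\str^*(D[V_i])$, and we
reject unless they form a frame. The truth values of the value relations can be
chosen independently, by orienting distinct edges, and the arcs of $H$ prescribe
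some of them. Lemma \ref{key}(b), applied for each $i$, therefore decides the
instance with oracle $\Ext(\varphi)$. If $H$ has no arcs, then the oracle
$\Sat(\varphi)$ suffices.

For the reverse reductions, let $A_x$ have $N$ elements. Add to $NJ$ the slots of
the positive facts of $A_x$ and all slots of the value relations. By Lemma
\ref{slots} no new cell appears, so the graph is good. By the claim, an
orientation of it is in $\mathcal D$ exactly when it defines a valuation of
$A_x$. By Lemma \ref{key}(a), this reduces $\Sat(\varphi)$ to the orientation
problem. To reduce $\Ext(\varphi)$ to the completion problem, orient in addition
the slot of $X^\varepsilon(1,p)$ so as to make this fact true, for each
$z_p^\varepsilon\in\Lambda$.
\qed

\section{Classes without separable forbidden subdigraphs}

In this section $\mathcal F$ is a finite set of inseparable oriented graphs, each
with at most $m$ vertices. Obstructions are those for the $\mathcal F$-free
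oriented graphs. Put $\mathcal H=\{U(F):F\in\mathcal F\}$. An orientation of a
graph is $\mathcal F$-free exactly when its restriction to each induced copy of
each $G\in\mathcal H$ belongs to $R_G$.

\begin{lemma}\label{majority}
The sets $R_G$, $G\in\mathcal H$, are all closed under majority if and only if
every obstruction has at most two arcs.
\end{lemma}
\pf If these sets are closed under majority, then so is $R_G$ for every graph
$G$. Suppose that an obstruction $X$ has three distinct arcs. Turning any one of
them into an edge allows an $\mathcal F$-free completion. The majority of these
three completions is an $\mathcal F$-free completion of $X$, a contradiction.

Conversely, suppose that the majority $D$ of $D_1,D_2,D_3\in R_G$ is not
$\mathcal F$-free. Then $D$ contains an obstruction. Any two arcs of $D$ lie in a
common $D_i$, and no $D_i$ contains an obstruction. So this obstruction has at
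least three arcs.
\qed

\medskip

The next gadget is modelled on the signal senders of Burr, Erd\H{o}s and Lov\'asz
\cite{bel}. A {\em sender from $(a,b)$ to $(c,d)$} is a partially oriented graph
with two distinct unoriented edges $ab$ and $cd$, its {\em ends}, such that
\begin{itemize}
\item every $\mathcal F$-free completion that has the arc $(a,b)$ also has
$(c,d)$;
\item some $\mathcal F$-free completion has $(a,b)$ and $(c,d)$, and another has
$(b,a)$ and $(d,c)$.
\end{itemize}
The same graph is then also a sender from $(d,c)$ to $(b,a)$, which we call the
{\em reverse} sender.

\begin{lemma}\label{sender}
If some obstruction has at least two arcs, then there are senders whose ends are
arbitrarily far apart.
\end{lemma}
\pf Let $(a,b)$ and $(d,c)$ be two arcs of an obstruction, and turn both into
edges. No $\mathcal F$-free completion restores both arcs, but by minimality
either one can be restored. So we have a sender $W$ from $(a,b)$ to $(c,d)$.

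Given a disjoint sender from $(a',b')$ to $(c',d')$, we {\em compose} the two by
identifying $c$ with $a'$ and $d$ with $b'$. The shared edge separates the two
sides, so every inseparable induced subgraph lies within one side. Thus a
completion is $\mathcal F$-free exactly when both sides are, and the result is a
sender from $(a,b)$ to $(c',d')$. A vertex common to its two ends must lie on the
shared edge.

Suppose that the ends of $W$ have a common vertex $v$. If $v$ is the tail of one
of $(a,b),(c,d)$ and the head of the other, compose $W$ with a copy of itself. If
$v$ is the tail of both or the head of both, compose $W$ with a copy of its
reverse. In each case the two ends of the result meet the shared edge in
different vertices, so they are disjoint. Finally, compose $\ell$ copies of a
sender with disjoint ends. Every path between the two ends meets $\ell+1$
disjoint edges, namely the ends and the shared edges, and so has length at least
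$\ell$.
\qed

\begin{theorem}\label{hard}
The orientation completion problem for the $\mathcal F$-free oriented graphs is
in P if the sets $R_G$, $G\in\mathcal H$, are all closed under majority or all
closed under minority. Otherwise it is NP-complete.
\end{theorem}
\pf Choose a reference direction for each edge, so that each $R_G$ becomes a
Boolean relation. Majority and minority of orientations become the Boolean
operations of the same names. Given an input, we reject if it has an induced copy
of some $G\in\mathcal H$ with $R_G$ empty. Otherwise it translates into a system
of constraints that uses the non-empty relations $R_G$, the relation $\neq$ to
reverse reference directions, and the unary relations $\{0\}$ and $\{1\}$ for the
arcs. The last three are closed under both operations. So Theorem \ref{schaefer}
gives the first statement.

Suppose that neither condition holds. Let $\Delta$ consist of $\neq$ and the
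non-empty $R_G$ with $G\in\mathcal H$. The relation $\neq$ is not preserved by a
constant, by $\wedge$ or by $\vee$, so satisfiability for $\Delta$ is
NP-complete. By Lemmas \ref{majority} and \ref{sender}, there is a sender $W$
whose ends are at distance at least $m$. In particular, a single arc is
$\mathcal F$-free.

Given a system of constraints from $\Delta$, take the following disjoint
{\em pieces}. For each variable take an edge, one of whose directions means
``true''. For each constraint $R_G$ take a copy of $G$. For each constraint
$\neq$ take a single edge, whose two directions mean that the first, respectively
the second, argument is true. Each occurrence of a variable now has two ordered
pairs that mean ``true'': a pair $(a,b)$ in the piece of the variable, and a pair
$(c,d)$ in the piece of the constraint. Attach two new copies of $W$, one from
$(a,b)$ to $(c,d)$ and one from $(c,d)$ to $(a,b)$. Call the resulting partially
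oriented graph $H$.

In an $\mathcal F$-free completion of $H$, each such $(a,b)$ is an arc if and
only if $(c,d)$ is. So the completion gives a solution of the system.

Conversely, given a solution, orient the pieces accordingly, and give each copy
of $W$ an $\mathcal F$-free completion that agrees on its ends. It remains to
show that every inseparable induced subgraph $C$ of $U(H)$ with at most $m$
vertices lies in one piece or in one copy of $W$. No edge joins two pieces, so
this is clear if all vertices of $C$ lie in pieces. Otherwise, delete from $C$
the vertices in pieces, and let $C'$ be a component of what remains. Then $C'$
lies in one copy of $W$, and its other neighbours in $C$ lie in the ends of that
copy. They cannot lie in both ends, because $C$ has no path of length $m$. So
they lie in one end $ab$. Since $C$ is inseparable,
$V(C)\subseteq V(C')\cup\{a,b\}$, as required.
\qed

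\begin{proposition}\label{finite}
There are finitely many obstructions if and only if each has at most one arc.
\end{proposition}
\pf Suppose that some obstruction has at least two arcs. Take a sender from
$(a,b)$ to $(c,d)$ with ends at distance at least $\ell$, and orient its ends as
$(a,b)$ and $(d,c)$. The result contains an obstruction $X$. By the definition of
a sender, $X$ includes both of these arcs. The members of $\mathcal F$ are
connected, so $X$ is connected and has more than $\ell$ vertices. By Lemma
\ref{sender}, $\ell$ can be arbitrarily large.

Now suppose that every obstruction has at most one arc. Then each $R_G$ is empty
or is described by excluding individual arcs. So if $X$ has no $\mathcal F$-free
completion, one of three things happens. An induced copy of some
$G\in\mathcal H$ has $R_G$ empty, or such a copy excludes an arc of $X$, or two
such copies exclude the two directions of an edge. Hence every obstruction has at
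most $2m$ vertices.
\qed

\section{Conclusion}

Theorem \ref{main} is the combination of Propositions \ref{converse} and
\ref{families}(c) with Theorems \ref{local} and \ref{biconnected}. Theorem
\ref{dichotomy} consists of Theorem \ref{hard}, Lemma \ref{majority} and
Proposition \ref{finite}. Theorem \ref{others} follows from Theorems \ref{csp}
and \ref{sandwich} and Proposition \ref{families}(c).

The other parts of Proposition \ref{families} give two more consequences. Every
problem in NP is equivalent to an orientation problem with finitely many
2-connected forbidden subdigraphs. Also, integer factoring is equivalent to the
completion problem for a finitely defined class of local tournaments.

Bodirsky and Guzm\'an-Pro \cite{bg3} showed that extensional ESO expresses the
completion problem of every finitely defined class. They also showed that the
complement of each problem of this logic is log-space equivalent to a problem of
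{\em hereditary first-order logic}, that is, to deciding whether all non-empty
substructures of the input satisfy a fixed first-order sentence. Theorem
\ref{main} therefore proves their conjecture, and answers the corresponding
question for the second logic.

\begin{corollary}
If $\mathrm P\neq\mathrm{NP}$, then extensional ESO contains an NP-intermediate
problem, and hereditary first-order logic contains the complement of one.
\qed
\end{corollary}

The criterion in Theorem \ref{dichotomy} can be checked from $\mathcal F$ by a
finite computation. No such criterion exists for classes of local tournaments.

\begin{corollary}
If $\mathrm P\neq\mathrm{NP}$, then it is undecidable whether a given finite set
of forbidden subdigraphs has an orientation completion problem in P. This holds
even if the set defines a class of local tournaments, or if all its members are
2-connected.
\end{corollary}
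\pf Let $\psi_x$ be as in the proof of Proposition \ref{families}. Given a Turing
machine, put $\varphi_x=\psi_x$ if the machine halts on the empty input within
$|x|$ steps, and $\varphi_x=\psi_x\wedge z_1\wedge\neg z_1$ otherwise. Then
$\Ext(\varphi)$ is NP-complete if the machine halts, and is in P if it does not.
The axioms of $\mathcal K$, and the bounds on the sizes of the forbidden
subdigraphs in Theorems \ref{local} and \ref{biconnected}, can be computed from
the machine. Hence so can the forbidden subdigraphs themselves.
\qed

\medskip

Two natural cases are not settled by these results. The first is that of finitely
defined classes of tournaments. Here the pair of non-adjacent vertices is a
separable forbidden subdigraph, so neither \cite{bg1} nor Theorem \ref{dichotomy}
applies, while our encodings depend on non-edges. The second is that of a single
separable forbidden subdigraph. We do not know whether a dichotomy holds in
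either case.

\end{document}
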